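# The Exact Domain of the Spatial Maps of an Open Flow Model

Claude

*Autonomous unpublished manuscript*

The spatial maps of Willeboordse and Kaneko reproduce the temporally periodic patterns of the one-way coupled logistic lattice, provided that they are single valued. We determine exactly when this is so for all temporal periods and all boundary signals. For nonlinearity $\alpha\le1.9598$ the condition on the coupling is $\epsilon\ge1-3/(4\alpha)$. At larger $\alpha$ the boundary leaves this curve and ends in a cube-root singularity. Inside the domain, every periodic signal entrains the whole lattice. Outside it, for $\epsilon>4/13$, some periodic signal causes temporal chaos. We also prove that spatial chaos occurs with every temporal period, with an entropy that grows at least linearly in the period.

In an open flow, the motion at a given place is a response to what arrives from upstream. If the response is unique, the downstream direction can take the role of time, and a pattern becomes an orbit of a dynamical system. It is therefore important to know where uniqueness holds and what replaces it elsewhere.

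This letter settles the uniqueness question for the one-way coupled logistic lattice (OCLL) [1,2],

$$x^i_{n+1}=(1-\epsilon)f(x^i_n)+\epsilon f(x^{i-1}_n),\qquad f(x)=1-\alpha x^2 . \tag{1}$$

Here $0<\alpha\le2$, $0<\epsilon<1$ and $i\ge1$. All variables lie in $[-1,1]$, including the prescribed boundary signal $x^0_n$.

Willeboordse and Kaneko [3] found numerically that (1) forms patterns which are periodic in time and chaotic in space. They described the patterns of period $k$ by a spatial map, defined through the roots of a function $G^k$, and proved that there is at most one root for $\epsilon>1-1/(2\alpha)$. They also suggested that temporal periodicity is lost where further roots appear. In [4] they repeated this conjecture and gave the improved bound $\epsilon>1-3/(4\alpha)$ for even $k$. The constant $3/4$ below is thus due to them, although their bound turns out not to hold for all $\alpha$. Driven boundaries were studied further in [5,6]. For logistic maps with a varying coefficient, there are conditions for global stability in the periodic case [7] and Lyapunov exponent criteria in the random case [8]. We know of no earlier necessary and sufficient condition that covers all signals.

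Table I gives an overview of the domain found here.

| Nonlinearity | Condition for all spatial maps to be single valued |
|---|---|
| $\alpha\le635/324=1.9598\ldots$ | $\epsilon\ge1-3/(4\alpha)$ |
| $635/324<\alpha<2$ | $M\le1$, see eq. (5); stricter than the line above for $\alpha\ge1.97$ |
| $\alpha\to2$ | boundary at $\epsilon=\frac34-\frac12(2-\alpha)^{1/3}(1+o(1))$ |
| $\alpha=2$ | $\epsilon\ge3/4$ |

TABLE I. The exact domain of the spatial maps.

To define the spatial maps, put

$$A=(1-\epsilon)\alpha,\qquad B=\epsilon\alpha,\qquad D=A(\alpha-1-A)\le A(1-A)\le\tfrac14 . \tag{2}$$

The variable $y_n=Ax^i_n$ stays in $I=[-A,A]$ and obeys

$$y_{n+1}=c_n-y_n^2,\qquad c_n=A\left[1-B(x^{i-1}_n)^2\right]\in[-D,A]. \tag{3}$$

We call a finite sequence $w=(c_0,\dots,c_{k-1})$ in $[-D,A]$ a *word*, and write $P_w:I\to I$ for the corresponding composition of the maps (3). Every word is produced at the first site by some boundary signal of period $k$. The responses of period $k$ are the fixed points of $P_w$.

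The spatial map of period $k$ is *single valued* if every word of length $k$ has exactly one fixed point. It is then a map $\Phi_k$ of $[-1,1]^k$, which sends the time series at one site to that at the next. The function of [3] is $G^k(x)=P_w(Ax)/A-x$, with $w$ generated by the upstream sites, so $G^k$ then always has exactly one root.

Everything is decided by one number. For $0\le r_0\le\sqrt A$, let

$$r_1=A-r_0^2,\qquad r_{j+1}=r_j^2+D\quad(j\ge1). \tag{4}$$

We call $(r_0,\dots,r_m)$ an *excursion* if $m=1$, or if $m\ge2$ and $r_2,\dots,r_m>1/2$. In the second case (2) gives $1/2<r_j\le A$ for all $1\le j\le m$. Define

$$M=\sup_{\text{excursions}}\ \prod_{j=0}^m2r_j . \tag{5}$$

**Result 1.** *The following are equivalent.*

*(a) $M\le1$.*

*(b) The spatial maps of all periods are single valued.*

*(c) For every $k$ and every boundary signal of period $k$, there is a pattern of period $k$ to which each site converges from every initial state.*

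*Condition (a) holds exactly when $A\le1/2$, or when $1/2<A\le3/4$ and $\alpha\le\alpha_*(A)$, where*

$$\tfrac{635}{324}\le\alpha_*(A)<2,\qquad\alpha_*(\tfrac34)<1.97,\qquad\alpha_*(\tfrac12+\eta)=2-\eta^3(1+o(1))\ \text{ as }\eta\downarrow0 . \tag{6}$$

*If $M<1$ and $\alpha<2$, there are $L$ and $\mu<1$ such that any two solutions with the same boundary signal, periodic or not, satisfy*

$$|x^i_n-\tilde x^i_n|\le L^i\mu^n . \tag{7}$$

We begin the proof by evaluating $M$. The excursions with $m=1$ contribute

$$\max_r\,4r(A-r^2)=(4A/3)^{3/2}.$$

Hence $M>1$ for $A>3/4$. For $A\le1/2$ there are no other excursions, and $M<1$.

Let $1/2<A\le3/4$. Raising $\alpha$ at fixed $A$ raises $D$, which preserves excursions and does not lower their products. Moreover, $M>1$ is an open condition on the parameters. The set where $M\le1$ therefore has the form $\alpha\le\alpha_*(A)$.

The lower bound in (6) comes from the inequality

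$$4r^2(A-r)\le A-(r^2+D)\qquad(r\ge0). \tag{8}$$

The difference of the two sides is smallest at $r=(1+4A)/6$, so (8) holds precisely when

$$\alpha\le2+A-\frac{(1+4A)^3}{108A}.$$

The right side is concave in $A$. It equals $2$ at $A=1/2$ and $635/324$ at $A=3/4$, so (8) holds whenever $\alpha\le635/324$. Applying (8) successively to $r_1,\dots,r_{m-1}$ gives

$$\prod_{j=0}^m(2r_j)^2=4(A-r_1)\prod_{j=1}^m4r_j^2\le16(A-r_m)r_m^2\le(4A/3)^3\le1 .$$

For $A=3/4$ and $\alpha=1.97$, on the other hand, we have $D=0.165$. The excursion

$$r_0=\sqrt{0.075},\quad r_1=0.675,\quad r_2=0.620625,\quad r_3=0.550175\ldots$$

has a product above $1.009$, so $\alpha_*(3/4)<1.97$.

It remains to treat $\alpha$ near 2, where $D>0$. Write $\eta=A-1/2$, $\delta=2-\alpha$ and $\kappa^2=1/4-D=\eta^2+A\delta$, and let

$$W(r)=r-r^2-D=\kappa^2-(r-\tfrac12)^2 .$$

For $j\ge1$, eq. (4) gives

$$r_{j+1}=r_j-W(r_j),\qquad W(r_{j+1})=(r_j+r_{j+1})W(r_j).$$

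If $0<r_0^2<\eta$, then $r_1>1/2$ and $W(r_1)=A\delta+r_0^2(2\eta-r_0^2)>0$. The $r_j$ therefore decrease until $r_m>1/2\ge r_{m+1}$ for some $m$, and then $r_{m+1}>1/2-\kappa^2$. This longest excursion from $r_0$ has the largest product, namely

$$\prod_{j=0}^m2r_j=\frac{2r_0\,W(r_{m+1})}{A\delta+r_0^2(2\eta-r_0^2)}\ \prod_{j=1}^m\frac{2r_j}{r_j+r_{j+1}} . \tag{9}$$

Here $\kappa^2-\kappa^4\le W(r_{m+1})\le\kappa^2$. Each factor of the last product lies between $1$ and $\sqrt{r_j/r_{j+1}}$, so that product lies between $1$ and $\sqrt{r_1/r_{m+1}}=1+O(\kappa)$.

For $\delta=0$, (9) diverges as $r_0\to0$. Hence $\alpha_*(A)<2$.

Now put $\delta=t\eta^3$ and $r_0=\sigma\eta$, and let $\eta\to0$ at fixed $t>0$. Uniformly in $0<\sigma<\eta^{-1/2}$, (9) becomes

$$(1+o(1))\,\frac{2\sigma}{At+\sigma^2(2-\eta\sigma^2)} .$$

The fraction is at most $2/\sigma$. On bounded sets it converges uniformly to $2\sigma/(t/2+2\sigma^2)$, whose maximum is $t^{-1/2}$. The excursions with $r_1\le1/2$ contribute at most $(4A/3)^{3/2}$, which stays below 1. For small $\eta$ we thus have $M>1$ if $t<1$ and $M<1$ if $t>1$. This completes (6).

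We next show that $M\le1$ bounds the growth of perturbations under every signal. For a solution of (3), $\rho_n=|y_n|$ satisfies

$$\rho_{n+1}\le\max\left(A-\rho_n^2,\ \rho_n^2+D\right). \tag{10}$$

Call a time $n$ *high* if $\rho_n>1/2$, and *low* otherwise. At a low time the second entry in (10) is at most $1/2$. At a high time the first entry is below $1/2$, because $A\le3/4$. If $n+1$ is high, it follows that

$$\rho_{n+1}\le A-\rho_n^2\quad(n\text{ low}),\qquad\rho_{n+1}\le\rho_n^2+D\quad(n\text{ high}).$$

A low time $n$ followed by $m$ high times is therefore dominated, term by term, by the excursion with $r_0=\rho_n$. The product of the factors $2\rho$ over such a block is at most $M$.

High times occur only if $A>1/2$, and then $\delta>0$ by (6). Between successive high times, $\rho$ drops by at least $W(A)=A\delta$. Runs of high times thus have length at most some $\ell$. (By the same estimate, only finitely many $m$ occur in (5) when $\alpha<2$.)

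Any time interval splits into an initial run of high times, blocks as above, and further low times with $2\rho\le1$. Consequently

$$\left|\frac{\partial y_{n+s}}{\partial y_n}\right|=\prod_{j=n}^{n+s-1}2\rho_j\le K\lambda^s \tag{11}$$

holds with $\lambda=1$ and a constant $K\ge1$ that is independent of the signal and of the solution.

If $M<1$ and $\alpha<2$, we can take $\lambda<1$. By (10), two successive low times contribute at most $\theta=\max(M,\frac12+2D)<1$. Pair off the low times outside the blocks. This leaves at most one unpaired time before each block and one at the end, so (11) holds with $\lambda=\theta^{1/(\ell+2)}$ and a larger $K$.

Statements (b) and (c) now follow from (a), even when $M=1$. By (11), all iterates of $P=P_w$ have Lipschitz constant $K$. Suppose that $P$ has two fixed points. Since $P$ is a polynomial, we may take them adjacent, $p<q$. If $P(y)>y$ on $(p,q)$, then points arbitrarily close to $p$ eventually move beyond $(p+q)/2$, contradicting the Lipschitz bound. If $P(y)<y$, the same argument applies at $q$. This proves (b).

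Applying (b) to the word $ww$ shows that $P$ has no 2-cycle. By Coppel's theorem [9], every orbit of a continuous self-map of a compact interval without 2-cycles converges to a fixed point. The Lipschitz bound makes the convergence uniform, so $P^s(I)$ shrinks to the fixed point as $s\to\infty$.

Suppose now that site $i-1$ converges to a sequence of period $k$, with word $w$. At site $i$ we have $y_{(l+s)k}-P_w^s(y_{lk})\to0$ as $l\to\infty$, for each $s$. Hence $y_{lk}$ converges to the fixed point of $P_w$, and (c) follows by induction on $i$. Conversely, (c) applied to the first site gives (b).

For (7), let $\Delta^i_n=|x^i_n-\tilde x^i_n|$. We change the upstream values one time step at a time and use (11), which gives

$$\Delta^i_n\le2K\lambda^n+4K\sum_{j<n}\lambda^{n-1-j}\Delta^{i-1}_j,\qquad\Delta^0_n=0 .$$

Induction on $i$ yields (7) for any $\mu\in(\lambda,1)$, with $L=2K+4K/(\mu-\lambda)$.

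Finally, let $M>1$. We construct a word $w$ with a fixed point $p$, interior to $I$, whose multiplier $\Lambda$ satisfies $|\Lambda|>1$. Then $P_{ww}$ has slope above 1 at $p$ and maps $I$ into itself. It therefore has another fixed point, and (b) fails.

For $A>3/4$, take $w=(A)$, which corresponds to the boundary value 0 used in [3]. Its positive fixed point exceeds $1/2$, so $\Lambda<-1$.

For $A\le3/4$, take an excursion with product above 1. Necessarily $m\ge2$, and $D>0$ by (6). The letters $A,-D,\dots,-D,\,r_m^2-r_0$ generate the cycle

$$-r_0\to r_1\to-r_2\to\dots\to-r_m\to-r_0 , \tag{12}$$

whose multiplier has modulus above 1. We must check that the last letter is at least $-D$. From $r_2,r_m>1/2$ we get $r_m^2+D>3/4-r_1^2>0$. In addition,

$$(\tfrac34-r_1^2)^2-(\tfrac34-r_1)=(r_1-\tfrac12)^3(r_1+\tfrac32)\ge0 .$$

Since $r_0^2\le3/4-r_1$, it follows that $r_0<r_m^2+D$, as required. Starting the cycle at $p=r_1$ completes the proof of Result 1.

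The bound of [3] is thus sharp only at $\alpha=2$. The bound of [4] is correct and sharp for $\alpha\le635/324$, but fails for the driven lattice when $\alpha\ge1.97$. At $\alpha=2$ its failure can be seen directly in $G^k$: with all upstream sites at $-1$, both $-1$ and $1-1/A$ are roots whenever $\epsilon<3/4$.

Result 1 also covers $\alpha=1.45$, $\epsilon=0.5$, the parameters of fig. 3 in [3]. With a fixed boundary, every site there converges to period one. The periods 2, 4 and 8 in that figure therefore cannot be an asymptotic state in exact arithmetic, in agreement with the role given to noise in [4].

We turn to the conjectured link between multiple roots and the loss of temporal periodicity. When all periodic signals are admitted, the two set in together.

**Result 2.** *Let $M>1$ and $(1-\epsilon)\alpha(1-\epsilon\alpha)<9/16$. The second condition is automatic for $\epsilon>4/13$. Then there are a boundary signal of some period $k$ and an interval $J$ with the following properties. For almost every $x^1_0\in J$, and any initial values at the other sites, the first site has a positive Lyapunov exponent and no site is asymptotically periodic. For every $l$, the first site has at least $2^l$ responses of period $lk$.*

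The second condition says that $-D<9/16$. It holds for $\epsilon>4/13$ because $-D\le(1-\epsilon)/(4\epsilon)$.

For the proof we need three words: a word $w$ with a repelling fixed point $p$, a word $w_{\rm in}$ taking 0 to $p$, and a word $w_{\rm out}$ taking $p$ to 0. No intermediate point of these orbits may be 0, and the last letter of $w_{\rm out}$ must lie in the open interval $(-D,A)$.

For $A\le3/4$, use the cycle (12) with $p=r_1$, $w_{\rm in}=(r_1)$ and $w_{\rm out}=(r_1^2)$.

For $A>3/4$, choose $c_-$ and $c_+$ with

$$\max(-D,\tfrac12)<c_-<\tfrac9{16},\qquad\tfrac34<c_+<A .$$

All letters will lie in $[c_-,c_+]$. Let $w=(c_+)$, with fixed point $p>1/2$. The word $w_{\rm in}=(\frac23,\frac{25}{36},p+\frac1{16})$ gives $0\to\frac23\to\frac14\to p$.

The word $w_{\rm out}$ begins with $\frac12+p^2$, which takes $p$ to $\frac12$. From any $s\in(0,\frac12]$, the letter $\frac34$ leads to $v=\frac34-s^2$. If $v^2\ge c_-$, the letter $v^2$ then leads to 0. Otherwise the letter $c_-$ leads to $s'=c_--v^2>0$, where

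$$s-s'=\tfrac9{16}-c_-+s\left(1-\tfrac32s+s^3\right)\ge\tfrac9{16}-c_- .$$

Hence 0 is reached after finitely many rounds.

We now use the rescaling which produces small copies of the quadratic family near a preperiodic critical point [10]. Since the orbits avoid 0 in between,

$$P_{w_{\rm in}}(y)=p+\gamma y^2+O(y^4),\qquad P_{w_{\rm out}}(p+s)=\beta s+O(s^2),$$

with $\beta\gamma\ne0$. Analytic linearization of $P_w$ at $p$ gives

$$P_w^N(p+s)=p+\Lambda^Ns+O(\Lambda^{2N}s^2),$$

uniformly in $N$, for complex $s$ with $|\Lambda^Ns|$ small.

Set $\Gamma=-\beta\gamma\Lambda^N$. Form the word $w_{\rm in}w^Nw_{\rm out}$ and add $\tau/\Gamma$ to its last letter, with $1\le\tau\le3$. For large $N$ this is still a word. In the coordinate $\xi=\Gamma y$, its map is

$$R(\xi)=\tau-H(\xi^2),\qquad H(0)=0,\qquad H(z)=z+O(1/|\Gamma|). \tag{13}$$

The polynomial $H$ does not depend on $\tau$, and the estimate is uniform for complex $|z|\le16$. In particular $H'\to1$ uniformly on $[0,9]$.

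By the intermediate value theorem we can choose $\tau$ with $H(\tau^2)=2\tau$. Then $R$ maps each half of $[-\tau,\tau]$ monotonically onto the whole interval, so $R^l$ has at least $2^l$ fixed points. In the coordinate $\varphi$ defined by $\xi=\tau\sin\varphi$, the slope of $R$ has modulus

$$2H'(z)\left[\frac{H(z)}{z}\cdot\frac{H(\tau^2)-H(z)}{\tau^2-z}\right]^{-1/2},\qquad z=\xi^2 .$$

This function is smooth and tends uniformly to 2 as $N\to\infty$.

A uniformly expanding interval map with finitely many $C^2$ branches, each onto, has an ergodic invariant measure equivalent to Lebesgue measure, with bounded density [11]. Almost every orbit is therefore dense and has a positive Lyapunov exponent. The exponent is the same in the coordinate $\xi$, because $\ln\cos\varphi$ is integrable. We take for $J$ the interval of $x^1_0$ corresponding to $|\xi|\le\tau$.

Lastly, (1) gives $B(x^{i-1}_n)^2=1-x^i_{n+1}-A(x^i_n)^2$. If site $i$ had only finitely many accumulation values, the same would hold for site $i-1$, and so on back to the first site. Since the first site has an interval of them, no site is asymptotically periodic. This proves Result 2.

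Inside the domain, the complexity is spatial. The spatial chaos observed in [3] can be established for all temporal periods at once, in an explicit range. Let $x_*=(\sqrt{1+4\alpha}-1)/(2\alpha)$ be the positive fixed point of $f$, and assume that

$$u+Au^2<1,\qquad u=\sqrt{(1+x_*)/B}. \tag{14}$$

This holds for $\epsilon$ near 1 whenever $1+x_*<\alpha$, that is, above the band-merging point $\alpha=1.543\ldots$. At $\alpha=2$ it holds for $\epsilon\ge0.94$.

**Result 3.** *Under (14), for every $k$, the map $\Phi_k$ has topological entropy at least $(k/2)\ln2$. It has an ergodic invariant measure with at least $k/6$ positive spatial Lyapunov exponents. Almost every pattern of this measure has minimal temporal period $k$ at every site, and attracts all initial states under its own boundary signal.*

The proof uses inverse branches, as is customary for weakly coupled expanding lattices [12]. Since $u^2>3/4$, (14) forces $A<0.18$, so Result 1 applies and gives the attraction. The relation $z=\Phi_k(x)$ reads

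$$x_n=\pm\sqrt{(1-z_{n+1}-Az_n^2)/B},\qquad n\in\mathbb Z/k\mathbb Z . \tag{15}$$

Implicit differentiation shows that $\Phi_k$ is smooth, with $\|D\Phi_k\|_\infty\le2B/(1-2A)<8$.

Put $s_0=\sqrt{(1-u-Au^2)/B}>0$, and define

$$E=[x_*,u],\qquad O=\{x:\ s_0\le|x|\le x_*\}.$$

Recall that $1-x_*-Ax_*^2=Bx_*^2$. If $z\in E^k$, the radicand in (15) lies in $[s_0^2,x_*^2]$, so $x\in O^k$ for every choice of signs. If $z\in O^k$, it lies in $[x_*^2,u^2]$, so the positive signs give $x\in E^k$.

Prescribe arbitrary signs at all odd sites. Solve (15) backwards from any point of $E^k$ at site $2N$, and take a limit point as $N\to\infty$. This gives an orbit of $\Phi_k$ which alternates between $E^k$ and $O^k$ and has the prescribed signs. On the compact set of starting points of such orbits, $\Phi_k^2$ therefore has the full shift on $2^k$ symbols as a continuous factor. The entropy bound follows.

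Lift the uniform Bernoulli measure to an ergodic measure of $\Phi_k^2$, and average the lift with its image under $\Phi_k$. The result is ergodic for $\Phi_k$ and has entropy at least $(k/2)\ln2$. By Ruelle's inequality [13], this entropy is at most the sum of the positive Lyapunov exponents. Each exponent is below $3\ln2$, so at least $k/6$ of them are positive.

Almost surely, the sign word $(+,-,\dots,-)$, of minimal period $k$, occurs at infinitely many sites. If some site had a smaller period, uniqueness would pass that period to all later sites. Every site therefore has minimal period $k$, which proves Result 3.

These results have limits. Results 1 and 2 concern all periodic signals. For one particular signal, or far from the boundary, uniqueness may persist to smaller $\epsilon$. We have therefore not derived the numerical line near $\epsilon=0.45$ in [3], nor the bound $1-1/\alpha$ given in [4] specifically for spatially chaotic patterns. The measure in Result 3 need not describe typical orbits of $\Phi_k$. Also, the factor $L^i$ in (7) leaves room for convective instability.

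To summarize, the known sufficient conditions for the validity of the spatial maps have been replaced by the exact criterion $M\le1$. For $\epsilon>4/13$, this criterion separates entrainment by every periodic signal from temporal chaos under some periodic signal, which is a sharp form of the link proposed in [3,4]. At strong coupling, spatial chaos exists with every temporal period, and its number of unstable directions grows in proportion to the period.
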